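# Necessary and sufficient conditions for the gauging of two-dimensional sigma models with defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gawędzki, Suszek and Waldorf showed that an equivariant structure on the string background suffices to couple a sigma model with a Wess–Zumino term and defects to gauge fields of arbitrary topology. We prove the converse for every Lie group: each gauge-invariant coupling compatible with cutting and pasting comes from exactly one class of equivariant structures. For a connected group and any background, such a coupling exists if and only if one bicharacter, read off from torus amplitudes in the trivial bundle, is trivial. For a group with $n$ components, an anomaly invisible in the trivial bundle has order dividing $n$, and this bound is attained for every such group.

## 1. Introduction

This paper determines when the rigid symmetries of a two-dimensional bosonic σ-model with a Wess–Zumino term can be gauged in all topological sectors. The world-sheet may carry any network of defect lines, boundaries included. The Wess–Zumino amplitude is then defined by a string background $\mathfrak B$, made of a gerbe, a bi-brane and inter-bi-branes [3, 4].

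The main theorem of Ref. [1], which extends Ref. [2], derives gauge-invariant amplitudes for all principal $G$-bundles from a $G$-equivariant structure on $\mathfrak B$. The existence of that structure is governed there by six successive obstructions, the later ones depending on earlier choices. Two questions remain. Could a model without an equivariant structure be gauged in some other way? And does gauge invariance in the trivial bundle already imply that the structure exists?

On the first question, Suszek [5] argued for necessity by realising gauge bundles as networks of topological defects that carry gerbe data; see also Ref. [6] for groupoid symmetries. That argument concerns couplings built from gerbe data. On the second, Ref. [1] shows that three of the six obstructions vanish for connected $G$. It answers the question positively for WZW models with maximally symmetric defects, and removes the other three obstructions under connectivity assumptions on the target. In the absence of defects, equivariant gerbes have also been described by equivariant differential cohomology [7–9] and by splittings of 2-group extensions [10].

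We obtain the following results, with no assumption on the topology of the target.

1. For any Lie group $G$, the gauge-invariant extensions of the amplitudes to all bundles that obey a cut-and-paste relation correspond bijectively to classes of $G$-equivariant structures (Theorem 4.4). The extension is not assumed to have any particular form, or even to be continuous.
2. For connected $G$, compact or not, the complete obstruction is one explicit bicharacter. It is measured by gauge transformations of the trivial bundle on a torus with parallel defect lines (Theorem 5.2). The conclusion reached in Ref. [1] for WZW models thus holds for every background.
3. If $G$ has $n$ components and the trivial sector is anomaly-free, then $\mathfrak B^{\otimes n}$ can be gauged. For each such $G$ there is a background for which no smaller power can be (Theorems 6.2 and 6.3).

Several tools are borrowed. The chain complex below underlies Appendix A of Ref. [1] and the relative calculus of Ref. [5]. We use differential characters [11] in a relative form, cf. Ref. [12]. The cut-and-paste relation is modelled on the SKK relation of Ref. [13]. Recovering cohomological data from surface amplitudes has precedents in Vafa's treatment of discrete torsion [14] and, without defects or gauge fields, in Ref. [15]. Section 6 adapts the classical transfer argument of group cohomology [16].

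Section 2 fixes the notation, and Section 3 merges the six obstructions into one. Sections 4, 5 and 6 prove the three results above. Two appendices contain the more technical proofs.

## 2. Preliminaries

### 2.1. Backgrounds and their symmetries

A **string background** $\mathfrak B$ [1, Sec. 2.1] consists of:

- a gerbe $\mathcal G$ with curvature $H$ on a manifold $M$;
- a manifold $Q$ with maps $\iota_1,\iota_2:Q\to M$, a 2-form $\omega$ and a 1-isomorphism $\Phi:\iota_1^*\mathcal G\to\iota_2^*\mathcal G\otimes I_\omega$;
- a manifold $T=\bigsqcup_{n\ge3}T_n$ with cyclically matching maps $\pi_n^{j,j+1}:T_n\to Q$, signs $\varepsilon_n^{j,j+1}$, and 2-isomorphisms trivialising the cyclic composite of the pullbacks of $\Phi^{\pm1}$.

With $\Delta_Q=\iota_2^*-\iota_1^*$ and $\Delta_T=\sum_j\varepsilon_n^{j,j+1}\pi_n^{j,j+1\,*}$, one has

$$d\omega=-\Delta_QH,\qquad \Delta_T\omega=0,\qquad \Delta_T\Delta_Q=0. \tag{2.1}$$

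We omit the metric term, which is gauged by minimal coupling.

Let $G$ be a second countable Lie group acting on $M,Q,T$. The structure maps are equivariant, and the signs, $H$ and $\omega$ are invariant. As in Ref. [1], we assume that local anomalies are absent. That is, we fix $G$-equivariant forms $\kappa\in\Omega^1(M)\otimes\mathfrak g^*$ and $k\in\Omega^0(Q)\otimes\mathfrak g^*$ with

$$\imath_aH=-d\kappa_a,\quad \imath_a\kappa_b=-\imath_b\kappa_a,\quad \imath_a\omega+\Delta_Q\kappa_a=-dk_a,\quad \Delta_Tk_a=0,$$

where $\imath_a$ is contraction with a fundamental vector field. For a $\mathfrak g$-valued 1-form $A$ on a space $N$, define forms on $N\times M$ and $N\times Q$ by

$$\rho_A=\kappa_a\wedge A^a-\tfrac12(\imath_a\kappa_b)\,A^a\wedge A^b,\qquad \lambda_A=-k_aA^a .$$

We write $\theta=g^{-1}dg$ for the Maurer–Cartan form.

A **$G$-equivariant structure** on $\mathfrak B$ is a coherent triple $(\Upsilon,\gamma,\Xi)$ of gerbe isomorphisms over $G\times M$, $G^2\times M$ and $G\times Q$, relative to $\rho_\theta$ and $\lambda_\theta$ [1, Sec. 8.1]. We need only its local description, which is recalled in Appendix A together with the notion of equivalence.

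### 2.2. Chains on the target space

Let $Y$ denote the triple $(M,Q,T)$ with its structure maps. Products and quotients of $Y$ are taken componentwise. Writing $S_*$ for smooth singular chains and $\Delta^Q,\Delta^T$ for the push-forwards dual to $\Delta_Q,\Delta_T$, set

$$C_j(Y)=S_j(M)\oplus S_{j-1}(Q)\oplus S_{j-2}(T),$$

$$\partial_Y(c^M,c^Q,c^T)=(\partial c^M+\Delta^Qc^Q,\ -\partial c^Q+\Delta^Tc^T,\ \partial c^T).$$

Triples of forms integrate over these chains and carry the dual differential $d_Y$. By Eq. (2.1), the 3-form $F=(H,-\omega,0)$ is closed. We put $\beta_A=(\rho_A,\lambda_A,0)$.

The group $H_0(Y)$ is free. It has one generator for each class of components of $M$ linked by $Q$. The group $H_1(Y)$ is generated by **broken loops**: closed sequences of paths in $M$ and jumps $\pm q$, where $q\in Q$ leads from $\iota_1(q)$ to $\iota_2(q)$.

The nerve of the action has face maps $d_i:G^p\times Y\to G^{p-1}\times Y$. Here $d_0$ drops the first group element, $d_p$ lets the last one act, and the others multiply neighbours. With $\delta=\sum_i(-1)^{p-i}d_{i*}$, define

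$$C_j(Y_G)=\bigoplus_{p\ge0}C_{j-p}(G^p\times Y),\qquad \partial_G=\delta+(-1)^p\partial_Y .$$

The part $p=0$ is the subcomplex $C_*(Y)$. The dual operators on forms are written $\delta$ and $d_G$.

Let $\mathcal A$ be a connection on a principal $G$-bundle $P$. The identities of Ref. [1, Secs. 2.3 and 10.1] read, in this notation,

$$\delta F=d_Y\beta_\theta,\qquad \delta\beta_\theta=0,\qquad \delta\beta_{\mathcal A}=-\beta_\theta, \tag{2.2}$$

the last one on $G\times P\times Y$. In particular, $F_G=(F,\beta_\theta)$ is a closed 3-form on $Y_G$.

### 2.3. Field configurations

World-sheets $\Sigma$ are compact oriented triangulated surfaces, not necessarily connected, and the defect quiver $\Gamma$ is a subgraph. Fields, bundles and connections are **piecewise smooth**: they are smooth on the closed simplices of some subdivision and compatible on faces. This class is closed under cutting and pasting.

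A **configuration** $\varphi$ in $Y$ sends patches to $M$, defect lines to $Q$ and junctions to $T$. Its limits on the left and right of a line are given by $\iota_1$ and $\iota_2$, and its limits at a junction by the $\pi_n^{j,j+1}$. A junction is positive or negative according as its lines are numbered counter-clockwise or clockwise [1, Sec. 2.1]. When a world-sheet is cut, the cut avoids the junctions and crosses the lines transversally.

The signed sums of triangles, defect edges and junction values form a chain $z(\varphi)\in C_2(Y)$. It is a cycle when $\Sigma$ is closed. Retriangulation then changes it by the boundary of a chain on which all 3-forms vanish for dimensional reasons. The **mirror image** of a configuration, with the orientations of $\Sigma$ and of all lines reversed, has chain $-z(\varphi)$.

For closed $\Sigma$, the amplitude in the trivial bundle is [1, Sec. 3.2]

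$$Z_0(\varphi,A)=\mathrm{Hol}(\varphi)\,\exp\Big(i\int_{z(\mathrm{id},\varphi)}\beta_A\Big),$$

where $\mathrm{Hol}$ is the network holonomy of Ref. [4]. A gauge transformation $\chi:\Sigma\to G$ acts by $(\varphi,A)\mapsto(\chi.\varphi,\ \mathrm{Ad}_\chi A-d\chi\,\chi^{-1})$.

### 2.4. Characters

Let $C$ be a chain complex and $F$ a real 3-cocycle on it. Denote by $\mathrm{Char}(C,F)$ the set of homomorphisms $h$ from the 2-cycles of $C$ to $U(1)$ such that $h(\partial c)=e^{i\int_cF}$ for all $c\in C_3$.

**Lemma 2.1.**

*(i) If a chain map $f:C\to C'$ is bijective on $H_2$ and surjective on $H_3$, then $f^*:\mathrm{Char}(C',F)\to\mathrm{Char}(C,f^*F)$ is bijective.*

*(ii) Let $C\subset C'$, let $F$ be a 3-cocycle on $C'$, and let $h\in\mathrm{Char}(C,F|_C)$. Then $o(c)=h(\partial c)\,e^{-i\int_cF}$ defines a homomorphism $H_3(C',C)\to U(1)$. The character $h$ extends to $C'$ iff $o=1$. The extensions then form a torsor over $\mathrm{Hom}(\mathrm{coker}(H_2C\to H_2C'),U(1))$.*

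*Proof.* The group $U(1)$ is divisible, so homomorphisms into it extend from subgroups. Hence $\mathrm{Char}(C,F)$ is non-empty iff the periods of $F$ on $H_3(C)$ lie in $2\pi\mathbb Z$. It is then a torsor over $\mathrm{Hom}(H_2C,U(1))$. This gives (i).

In (ii), $o$ is trivial on $C_3$ and on $\partial C'_4$, so it descends to relative homology. It is trivial exactly when $z+\partial c\mapsto h(z)e^{i\int_cF}$ is well defined for 2-cycles $z$ of $C$ and $c\in C'_3$. In that case the formula extends to all 2-cycles of $C'$. Two extensions differ by a character of $H_2C'$ that is trivial on the image of $H_2C$. ∎

## 3. Equivariant structures as characters

**Proposition 3.1.** *The background determines $h\in\mathrm{Char}(Y,F)$ with $h(z(\varphi))=\mathrm{Hol}(\varphi)$. Equivalence classes of $G$-equivariant structures on $\mathfrak B$ correspond bijectively to extensions $\hat h\in\mathrm{Char}(Y_G,F_G)$ of $h$.*

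The proof is in Appendix A. Combined with Lemma 2.1(ii), the proposition replaces the six obstructions by one that involves no choices.

**Corollary 3.2.** *The background $\mathfrak B$ admits a $G$-equivariant structure iff the homomorphism*

$$o_{\mathfrak B}:H_3(Y_G,Y)\to U(1),\qquad o_{\mathfrak B}(c)=h(\partial_Gc)\,e^{-i\int_cF_G},$$

*is trivial. The power $\mathfrak B^{\otimes j}$, taken with $(j\kappa,jk)$, has obstruction $o_{\mathfrak B}^{\,j}$.*

The anomalies of the trivial sector are particular values of $o_{\mathfrak B}$. A pair $(\chi,\varphi)$ is a configuration in $G\times Y$. Its cycle lies in $C_3(Y_G)$ and has boundary $z(\chi.\varphi)-z(\varphi)$. Therefore

$$o_{\mathfrak B}\big(z(\chi,\varphi)\big)=\frac{Z_0(\chi.\varphi,0)}{Z_0(\varphi,\chi^*\theta)}, \tag{3.1}$$

which is a ratio of the amplitudes of two gauge-equivalent configurations.

## 4. The coupling to arbitrary gauge fields

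### 4.1. Local gaugings

A **gauged configuration** consists of $(\Sigma,\Gamma)$, a principal $G$-bundle $P\to\Sigma$ with connection $\mathcal A$, and a configuration $\psi$ in $Y_P=P\times_GY$ covering the identity of $\Sigma$.

**Definition 4.1.** A **local gauging** of $\mathfrak B$ is a $U(1)$-valued function $Z$ of closed gauged configurations with the following properties.

- **(I)** It is invariant under isomorphisms of gauged configurations, in particular under all gauge transformations.
- **(N)** It equals $Z_0$ when $P=\Sigma\times G$.
- **(L)** Let $S_1,S_2$ be gauged configurations with the same boundary data, and let $R_1,R_2$ have the mirror boundary data. Then
$$Z(S_1\cup R_1)\,Z(S_2\cup R_2)=Z(S_1\cup R_2)\,Z(S_2\cup R_1).$$

Property (L) says that the effect of a change in one region does not depend on the fields elsewhere. Taking $S_2=R_2=\emptyset$ shows that $Z$ is multiplicative under disjoint union.

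**Lemma 4.2.** *Suppose that the bundles of $S_1$ and $S_2$ have trivialisations that agree on the boundary. Then, with $\overline{S_2}$ the mirror image of $S_2$,*

$$Z(S_1\cup R)/Z(S_2\cup R)=Z_0(S_1\cup\overline{S_2}).$$

*Proof.* Take $R_1=R$ and $R_2=\overline{S_2}$ in (L), and apply (N). The chain of $S_2\cup\overline{S_2}$ vanishes, so its amplitude is 1. ∎

### 4.2. The amplitudes of an equivariant structure

Let $(P,\mathcal A)$ be a bundle with connection over a manifold or a finite simplicial complex $N$. In the second case we use singular simplices that lie over single closed simplices of $N$.

The quotient map defines a chain map $\varpi:C_*((P\times Y)_G)\to C_*(Y_P)$, equal to zero for $p>0$. It is a quasi-isomorphism. Indeed, every simplex of $Y_P$ lifts to $P\times Y$, and a simplex of $G^p\times P\times Y$ is a $(p+1)$-tuple of lifts of one simplex. The augmented complex of tuples in a non-empty set is exact.

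By Eq. (2.2), the closed form $\mathrm{pr}^*F_G+d_G\beta_{\mathcal A}$ has only a $p=0$ component. It therefore equals $\varpi^*F_{\mathcal A}$ for a closed form $F_{\mathcal A}$ on $Y_P$. By Lemma 2.1(i), each $\hat h\in\mathrm{Char}(Y_G,F_G)$ determines a unique $h_{\mathcal A}\in\mathrm{Char}(Y_P,F_{\mathcal A})$ with

$$\varpi^*h_{\mathcal A}=\mathrm{pr}^*\hat h\cdot e^{i\int\beta_{\mathcal A}}. \tag{4.1}$$

By uniqueness, $h_{\mathcal A}$ is natural under bundle maps that preserve the connections. If $P=N\times G$, with gauge field $A$, restriction to the unit section gives

$$h_{\mathcal A}=\mathrm{pr}^*(\hat h|_Y)\cdot e^{i\int\beta_A}\quad\text{on }N\times Y. \tag{4.2}$$

For $N=\Sigma$, set $Z_{\hat h}=h_{\mathcal A}(z(\psi))$. For smooth data this is the amplitude of Ref. [1, Sec. 10.2]. The right-hand side of Eq. (4.1) is the character of the $P$-extended background used there, and the equation expresses its descent to $Y_P$.

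**Proposition 4.3.** *If $\hat h$ extends $h$, then $Z_{\hat h}$ is a local gauging.*

*Proof.* Naturality gives (I), and Eq. (4.2) gives (N). For (L), let $N$ be the union of $S_1,S_2,R_1,R_2$ along their common boundary. By naturality, both sides equal the value of $h_{\mathcal A}$ on $z(S_1)+z(S_2)+z(R_1)+z(R_2)$. ∎

### 4.3. The converse

**Theorem 4.4.** *For every Lie group $G$, the map $\hat h\mapsto Z_{\hat h}$ is a bijection from equivalence classes of $G$-equivariant structures on $\mathfrak B$ onto local gaugings of $\mathfrak B$.*

To prove this, fix a principal $G$-bundle $E\to B$ over a manifold, with $E$ 2-connected, and a connection $\mathcal E$ on it.

Such a bundle always exists. The homotopy groups of $BG$ are countable, so $BG$ receives a 3-connected map from a countable, locally finite, finite-dimensional simplicial complex. Take for $B$ an open regular neighbourhood of this complex in a Euclidean space, and for $E$ a smooth model of the pulled-back universal bundle.

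Cover $B$ by open sets $U$ with trivialisations of $E$, and let $A_U$ be the local forms of $\mathcal E$. On $Y_E|_U=U\times Y$, put

$$h_U=\mathrm{pr}^*h\cdot e^{i\int\beta_{A_U}} .$$

This character has curvature $F_{\mathcal E}$.

A configuration $\varphi$ in $Y_E$ projects to a map $f:\Sigma\to B$. It thus defines the gauged configuration $(f^*E,f^*\mathcal E,\varphi)$, whose amplitude we write as $Z(\varphi)$. By (I) and (N), $Z(\varphi)=h_U(z(\varphi))$ whenever $f(\Sigma)\subset U$.

**Proposition 4.5.** *For each local gauging $Z$ there is exactly one $h'\in\mathrm{Char}(Y_E,F_{\mathcal E})$ such that $Z(\varphi)=h'(z(\varphi))$ for all closed configurations in $Y_E$. It restricts to $h_U$ over each $U$.*

The proof is in Appendix B.

*Proof of Theorem 4.4.* Since $E$ is 2-connected, the cone of $S_*(E\times X)\to S_*(X)$ has no homology in degrees $\le3$, for any manifold $X$. The same holds for the cone of $\mathrm{pr}:C_*((E\times Y)_G)\to C_*(Y_G)$, which is filtered by such cones shifted upwards. Lemma 2.1(i) and Eq. (4.1) then show that

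$$\mathrm{Char}(Y_G,F_G)\to\mathrm{Char}(Y_E,F_{\mathcal E}),\qquad \hat h\mapsto h_{\mathcal E},$$

is bijective. By naturality, $Z_{\hat h}(\varphi)=h_{\mathcal E}(z(\varphi))$. The uniqueness in Proposition 4.5 therefore implies that $Z_{\hat h}$ determines $\hat h$.

Now let $Z$ be any local gauging, and choose $\hat h$ with $h_{\mathcal E}=h'$. On a fibre $\{b\}\times Y$ over $b\in U$, the character $h'$ restricts to $h$, while $h_{\mathcal E}$ restricts to $\hat h|_Y$ by Eq. (4.2). Thus $\hat h$ extends $h$.

The local gaugings $Z$ and $Z_{\hat h}$ agree whenever $(P,\mathcal A)$ is pulled back from $(E,\mathcal E)$. Every bundle over a surface is a pullback $f^*E$, because $E$ is simply connected. It remains to vary the connection. Write

$$\mathcal A-f^*\mathcal E=\sum_v t_v\,(\mathcal A-f^*\mathcal E),$$

where the $t_v$ are the barycentric coordinates of a triangulation. If the triangulation is fine enough, each term is supported inside a disc. Add the terms one at a time. By Lemma 4.2, each step multiplies $Z$ and $Z_{\hat h}$ by the same factor. Hence $Z=Z_{\hat h}$, and Proposition 3.1 completes the proof. ∎

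## 5. Connected symmetry groups

In this section $G$ is connected and $\pi=\pi_1(G)=H_1(G)$.

A broken loop $y$ defines a configuration $\varphi_y(s,t)=y(s)$ on the torus, with a defect circle $s=\mathrm{const}$ at each jump. A loop $\chi(t)$ in $G$ is a gauge transformation on this torus. The cycle of $(\chi,\varphi_y)$ represents the cross product $y\times\chi\in H_2(G\times Y)$. Define the bicharacter

$$\langle\cdot,\cdot\rangle:\pi\times H_1(Y)\to U(1),\qquad \langle\chi,y\rangle=o_{\mathfrak B}(y\times\chi).$$

The field $\varphi_y$ extends over a solid torus as a function of $s$ alone, so $\mathrm{Hol}(\varphi_y)=1$. Equation (3.1) then gives

$$\langle\chi,y\rangle=\mathrm{Hol}(\chi.\varphi_y)\;e^{-i\mu_y(\xi)},\qquad \xi=\oint\chi^*\theta, \tag{5.1}$$

$$\mu_y(\xi)=\int_{\text{paths of }y}\kappa(\xi)\ -\sum_{\text{jumps }\pm q}\pm\,k(\xi)(q).$$

Denote by $r:\pi\otimes H_0(Y)\to H_1(Y)$ the orbit map $[\chi]\otimes[m]\mapsto[\chi.m]$.

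**Proposition 5.1.** *The group $H_3(Y_G,Y)$ is generated by the classes $y\times\chi$. Moreover, $H_2(Y_G,Y)\cong\pi\otimes H_0(Y)$, and the connecting map to $H_1(Y)$ is $r$.*

*Proof.* Filter $C_*(Y_G)/C_*(Y)$ by $p$. The spectral sequence has $E^1_{p,q}=H_q(G^p\times Y)$ for $p\ge1$, with $d^1=\delta$, and converges to $H_{p+q}(Y_G,Y)$. Since $H_0(Y)$ is free, the Künneth formula has no torsion terms for $q\le2$.

*The row $q=0$.* Every group is $H_0(Y)$ and every face map is the identity. So $\delta$ is an isomorphism from each even column to the preceding odd one, and the row is exact.

*The row $q=1$.* Here $E^1_{p,1}=H_1(Y)\oplus(\pi^p\otimes H_0(Y))$. The first summands, embedded at the unit of $G^p$, form a subcomplex that is exact for the same reason. On the quotient, the differentials out of columns 2 and 3 are induced, up to sign, by

$$(a,b)\mapsto b-(a+b)+a=0,$$

$$(a,b,c)\mapsto(b,c)-(a+b,c)+(a,b+c)-(a,b)=(-a,c).$$

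The second map is onto. Hence $E^2_{2,1}=0$ and $E^2_{1,1}=\pi\otimes H_0(Y)$.

This computes $H_2(Y_G,Y)$. Its generators are the loops $(\chi,m)$ in $G\times M$, whose boundaries have classes $[\chi.m]$. It also shows that $H_3(Y_G,Y)$ is a quotient of $E^2_{1,2}$.

*The term $E^2_{1,2}$.* We have

$$H_2(G\times Y)=H_2(Y)\ \oplus\ (\pi\otimes H_1(Y))\ \oplus\ (H_2(G)\otimes H_0(Y)).$$

The first summand lies in the image of $\delta$, since $\delta(1,1,z)=(1,z)$.

For the third summand, recall that $\pi_2(G)=0$ for every Lie group. Hopf's theorem [16] gives $H_2(G)\cong H_2(\pi)\cong\Lambda^2\pi$. So $H_2(G)$ is generated by the tori $\chi(s)\chi'(t)$. Apply $\delta$ to the torus $(\chi(s),\chi'(t),m)$ in $G^2\times M$. The result is

$$[(\chi'(t),m)]-[(\chi(s)\chi'(t),m)]+[(\chi(s),\chi'(t).m)].$$

The first term vanishes because the map factors through a circle. The last lies in $\pi\otimes H_1(Y)$. Hence $E^2_{1,2}$ is generated by $\pi\otimes H_1(Y)$. ∎

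**Theorem 5.2.** *For a connected Lie group $G$ and any background $\mathfrak B$, the following are equivalent:*

*(a) $\mathfrak B$ admits a $G$-equivariant structure;*

*(b) $\mathfrak B$ admits a local gauging;*

*(c) $Z_0$ is invariant under all gauge transformations;*

*(d) the bicharacter (5.1) is trivial.*

*When they hold, the local gaugings, and the classes of equivariant structures, form a torsor over $\mathrm{Hom}(\ker r,U(1))$.*

*Proof.* Propositions 3.1 and 4.3 give (a)⇒(b). Properties (I) and (N) give (b)⇒(c), and Eq. (3.1) gives (c)⇒(d). If (d) holds, then $o_{\mathfrak B}=1$ by Proposition 5.1, and Corollary 3.2 gives (a).

The exact sequence of the pair identifies $\mathrm{coker}(H_2(Y)\to H_2(Y_G))$ with $\ker r$. The last statement now follows from Lemma 2.1(ii) and Theorem 4.4. ∎

Condition (d) involves no junctions, no nontrivial bundles and no surface other than the torus. It amounts to finitely many equations whenever $H_1(Y)$ is finitely generated.

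The theorem also says how much of an anomalous symmetry can be gauged. Let $K=\{a\in\pi:\langle a,\cdot\rangle=1\}$.

**Corollary 5.3.** *A connected covering group $G'$ of $G$ can be gauged iff $\pi_1(G')\subset K$. A simply connected group can be gauged, in exactly one way, for every background.*

*Proof.* The bicharacter of $G'$ is the restriction of that of $G$ to $\pi_1(G')\subset\pi$. Apply Theorem 5.2 to $G'$. ∎

In many cases the criterion depends only on the forms $\kappa$ and $k$.

**Corollary 5.4.** *Let $G$ be compact and connected, with maximal torus $\mathbb T$. Suppose that $H_1(Y)$ is generated by broken loops fixed pointwise by $\mathbb T$. Then $\mathfrak B$ can be gauged iff $\mu_y(\xi)\in2\pi\mathbb Z$ for these loops $y$ and for all $\xi\in\mathrm{Lie}\,\mathbb T$ with $\exp\xi=1$.*

*Proof.* The loops $\chi(t)=\exp(t\xi)$ represent all of $\pi_1(G)$. They satisfy $\chi.\varphi_y=\varphi_y$, so the holonomy in Eq. (5.1) is 1. ∎

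**Remark 5.5.** As a check, consider the maximally symmetric WZW bi-brane with label $\lambda$ at level $\mathsf k$. The path $s\mapsto\exp(2\pi s\lambda)$, closed by one jump, has $\mu_y(\xi)=\mathsf k\,\mathrm{tr}(\lambda\xi)$. For the adjoint group, the condition says that $\mathsf k\lambda$ lies in the root lattice. This agrees with Ref. [1, Sec. 5.5].

## 6. Symmetry groups with finitely many components

Let $G_0$ be the identity component of $G$, and suppose that $\Pi=G/G_0$ has finite order $n$. On a connected world-sheet, every gauge transformation is a constant times a $G_0$-valued one. By Theorem 5.2, $Z_0$ is therefore gauge invariant iff $\mathrm{Hol}$ is $G$-invariant and the bicharacter of $G_0$ is trivial.

Theorem 4.4 lets us construct equivariant structures by operations on world-sheets alone.

**Proposition 6.1.** *Suppose that $\mathrm{Hol}$ is $G$-invariant, and that $\mathfrak B$ has a local gauging $Z'$ for an open subgroup $G'$ of finite index $j$. Then $\mathfrak B^{\otimes j}$ admits a $G$-equivariant structure.*

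*Proof.* Take a gauged configuration for $G$. The surface $\widetilde\Sigma=P/G'$ is a $j$-sheeted cover of $\Sigma$, and the defect quiver lifts to it. The map $P\to\widetilde\Sigma$ is a principal $G'$-bundle with connection $\mathcal A$. The field $\psi$, viewed as an equivariant map on $P$, is also $G'$-equivariant.

Define $Z$ as the value of $Z'$ on these data. The construction commutes with isomorphisms and with gluing, so $Z$ satisfies (I) and (L).

If $P=\Sigma\times G$, the cover consists of $j$ copies of $\Sigma$. The copy labelled by $gG'$ carries $(g^{-1}.\varphi,\mathrm{Ad}_{g^{-1}}A)$, which has amplitude $Z_0(\varphi,A)$. So $Z=Z_0^{\,j}$ on the trivial bundle. Thus $Z$ is a local gauging of $\mathfrak B^{\otimes j}$, and Theorem 4.4 applies. ∎

**Theorem 6.2.** *If $Z_0$ is gauge invariant, then $\mathfrak B^{\otimes n}$ admits a $G$-equivariant structure. The background $\mathfrak B$ itself then admits one iff, for each prime $p$ dividing $n$, it can be gauged for the preimage in $G$ of a Sylow $p$-subgroup of $\Pi$.*

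*Proof.* Theorem 5.2 provides a local gauging for $G_0$. Proposition 6.1 then gives $o_{\mathfrak B}^{\,n}=1$.

The Sylow condition is necessary, by restriction of the equivariant structure. If it holds, then $o_{\mathfrak B}^{\,j}=1$ for the index $j$ of each Sylow subgroup. These indices and $n$ have no common prime factor, so $o_{\mathfrak B}=1$. ∎

The exponent cannot be lowered for any group.

**Theorem 6.3.** *For every Lie group $G$ with $n$ components, there is a closed connected Riemannian $G$-manifold with a flat gerbe $\mathcal G$ such that $Z_0$ is gauge invariant, and $\mathcal G^{\otimes j}$ admits a local gauging iff $n$ divides $j$. Here $\kappa=0$ and there are no defects.*

*Proof.* We first find a finite $\Pi$-module $V$ and a class $e\in H^2(\Pi;V)$ of order $n$. In Tate cohomology, $\widehat H^0(\Pi;\mathbb Z/n)=\mathbb Z/n$. For a finite module $W$, the kernel $W'$ of $\mathbb Z[\Pi]\otimes W\to W$ is finite and satisfies $\widehat H^{q+1}(\Pi;W')\cong\widehat H^q(\Pi;W)$ [16]. Applying this twice gives $V$ and $e$.

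Let $V^\vee=\mathrm{Hom}(V,U(1))$, and let $\widetilde\Pi$ be the extension of $\Pi$ by $V^\vee\times V$ with class $(0,e)$. Embed the finite group $\widetilde\Pi$ in some $SU(m)$, and put

$$M=(V^\vee\times V)\backslash SU(m).$$

The group $G$ acts isometrically on $M$ through $\Pi$.

The two projections of $\pi_1(M)=V^\vee\times V$ define $\Pi$-invariant classes $u\in H^1(M;V^\vee)$ and $v\in H^1(M;V)$. Let $\mathcal G$ be the flat gerbe with class $c=u\cup v\in H^2(M;U(1))$. The amplitude $Z_0$ is the value of $c$ on $\varphi_*[\Sigma]$. It is gauge invariant, because $c$ is invariant and $G_0$ acts trivially.

Consider the Serre spectral sequences of $E\Pi\times_\Pi M\to B\Pi$. The transgression of an invariant homomorphism on $\pi_1(M)$ is, up to sign, its composite with the extension class [17]. So $d_2u=0$ and $d_2v=\pm e$. By the Leibniz rule, $\pm d_2c$ is the image of $e$ under the inclusion of $\Pi$-modules

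$$V\hookrightarrow H^1(M;U(1))=V\oplus V^\vee .$$

This inclusion splits, so $d_2c$ has order $n$.

The map $BG\to B\Pi$ has simply connected fibre $BG_0$. It is therefore injective on $H^2$ with local coefficients. By naturality, $d_2c$ also has order $n$ in the spectral sequence of $EG\times_GM\to BG$.

Here $F_G=0$, and $C_*(Y_G)$ computes the homology of $EG\times_GM$. By Theorem 4.4, a local gauging of $\mathcal G^{\otimes j}$ gives an extension of $jc$ to $H^2(EG\times_GM;U(1))$. This forces $j\,d_2c=0$, so $n$ divides $j$. The converse follows from Theorem 6.2. ∎

**Corollary 6.4.** *Let $G$ have finitely many components. Gauge invariance in the trivial sector implies the existence of a local gauging for every background iff $G$ is connected.*

**Remark 6.5.** Property (L) cannot be dropped from Theorem 4.4. In the example above with $n>1$, set $Z=Z_0$ on trivialisable bundles and $Z=1$ on all others. This function satisfies (I) and (N), although no equivariant structure exists.

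## 7. Conclusions

The equivariant string backgrounds of Ref. [1] account for all local gaugings of a σ-model with defects, and inequivalent ones give different amplitudes. For connected groups, their existence is decided by Eq. (5.1), and their classification by the kernel of the orbit map. For a group with $n$ components, what the trivial sector misses is an obstruction of order dividing $n$, and order $n$ does occur.

As in Ref. [1], these statements concern the Feynman amplitudes of classical fields and invertible bi-branes. The functional integral, and bi-branes of higher rank, are not treated here.

## Appendix A. A proof of Proposition 3.1

On each of the manifolds $G^p\times M$, $G^p\times Q$ and $G^p\times T$, choose a strongly geodesically convex neighbourhood $O_x$ of every point $x$. Arrange that $f(O_x)\subset O_{f(x)}$ for all face maps and structure maps $f$. This is possible by induction on $p$, treating $M,Q,T$ in that order, because only finitely many such maps are defined at each point. We obtain compatible good covers.

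Let $W$ be $Y$ or $Y_G$. Let $\mathcal K(W)$ be the total Čech complex with coefficients in

$$2\pi\mathbb Z\to\Omega^0\to\Omega^1\to\cdots,$$

where $2\pi\mathbb Z$ has degree $-1$. Its differential $\mathbf D$ is obtained from $d_Y$ or $d_G$ by replacing $d$ with the Čech–Deligne differential $D$.

By Ref. [1, Sec. 11.1], the background has local data $x=(\mathsf b,\mathsf p,\mathsf h)$. An equivariant structure is described by local data $\mathsf a,\mathsf e,\mathsf s$ of $\Upsilon,\gamma,\Xi$, together with $2\pi\mathbb Z$-valued cochains $\nu,\vartheta,\varsigma$. The relations are

$$\begin{aligned}
&D\mathsf b=H, && D\mathsf p=\Delta_Q\mathsf b+\omega, && D\mathsf h=-\Delta_T\mathsf p,\\
&D\mathsf a=-\delta\mathsf b+\rho_\theta, && D\mathsf s=-\delta\mathsf p-\Delta_Q\mathsf a+\lambda_\theta, && D\varsigma=\delta\mathsf h-\Delta_T\mathsf s,\\
&D\mathsf e=-\delta\mathsf a, && D\vartheta=\delta\mathsf s-\Delta_Q\mathsf e, && \delta\varsigma=-\Delta_T\vartheta,\\
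&D\nu=\delta\mathsf e, && \delta\vartheta=-\Delta_Q\nu, && \delta\nu=0 .
\end{aligned}$$

The first row says $\mathbf Dx=F$. All four rows together say $\mathbf D\hat x=F_G$ for the 2-cochain

$$\hat x=(\mathsf b,\mathsf p,\mathsf h;\ -\mathsf a,\mathsf s,\varsigma;\ -\mathsf e,\vartheta;\ -\nu).$$

We call two equivariant structures on $\mathfrak B$ **equivalent** if their cochains $\hat x$ differ by a coboundary. Without defects, this is the equivalence of Ref. [1, Sec. 11.2]. With defects, it allows compatible isomorphisms of the gerbe and of the bi-brane to act simultaneously.

Let $\mathcal L(W)$ be the analogous Čech complex with coefficients in smooth singular $U(1)$-cochains. There are chain maps

$$\mathcal K(W)\xrightarrow{\ I\ }\mathcal L(W)\xleftarrow{\ \mathrm{res}\ }C^*(W;U(1)),\qquad I(\alpha)=e^{i\int\alpha},\quad I|_{2\pi\mathbb Z}=0 .$$

The map $I$ is a quasi-isomorphism on each non-empty intersection of the cover, by the Poincaré lemma, and hence on the total complexes. The map $\mathrm{res}$ is a quasi-isomorphism by the theorem on small simplices.

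Let $F_W$ be $F$ or $F_G$. If $\mathbf Dw=F_W$, then the coboundary of $I(w)$ is $\mathrm{res}(e^{i\int F_W})$. Since the cone of $\mathrm{res}$ is acyclic, there is a cochain $\eta$ with $\eta\circ\partial=e^{i\int F_W}$ such that $I(w)$ and $\mathrm{res}(\eta)$ differ by a coboundary. It is unique up to a coboundary, so its restriction to cycles is a well-defined character.

Conversely, if a character exists, it extends to such a cochain $\eta$. Then $I(F_W)$ is exact, and so is $F_W$. Solutions of $\mathbf Dw=F_W$ modulo coboundaries and elements of $\mathrm{Char}(W,F_W)$ therefore exist simultaneously. Both sets are then torsors over $H^2(\mathcal K(W))\cong H^2(W;U(1))$, and our map respects the actions. It is thus a bijection, and it is natural under pullback.

Let $h$ be the character of $x$. To evaluate it on $z(\varphi)$, choose a cover index for each simplex of a fine triangulation and solve for $\eta$ over triangles, edges and vertices. This gives the usual product of local data, which is the definition of $\mathrm{Hol}(\varphi)$ in Ref. [4].

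Finally, suppose that the character of a solution $\hat x$ restricts to $h$. Then $\hat x|_Y=x+\mathbf Dw$ for some $w\in\mathcal K^1(Y)$. Extend $w$ by zero to $Y_G$ and subtract its coboundary from $\hat x$. The result has $p=0$ part equal to $x$, so it describes an equivariant structure on $\mathfrak B$ itself. ∎

## Appendix B. A proof of Proposition 4.5

In this appendix $M,Q,T$ denote the components of $Y_E$. A simplex is **small** if it lies over some $U$. Small chains form a subcomplex whose inclusion in $C_*(Y_E)$ is a quasi-isomorphism.

If $S_1$ and $S_2$ lie over the same $U$, Lemma 4.2 reads

$$Z(S_1\cup R)/Z(S_2\cup R)=h_U\big(z(S_1)-z(S_2)\big). \tag{B.1}$$

**Step 1. Cycles are realised by world-sheets.** To each generator of $C_1$ we assign a *side*.

- A path in $M$ gives an interval carrying that path.
- A point $q\in Q$ gives an interval with value $q$ at the midpoint, and constant values $\iota_1(q)$ before it and $\iota_2(q)$ after it.

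To each generator of $C_2$ we assign a *tile*.

- A 2-simplex in $M$ gives a triangle carrying that simplex.
- A path $q(s)$ in $Q$ gives the rectangle $[0,1]\times[-1,1]$. The line $t=0$ is a defect carrying $q(s)$. The field is $\iota_1q(s)$ for $t>0$ and $\iota_2q(s)$ for $t<0$.
- A point of $T_n$ gives an $n$-gon with a positive junction at its centre, carrying that point. Defect lines run from the centre to the midpoints of the sides. The lines and sectors carry the constant values prescribed by the structure maps.

A generator with a minus sign gives the mirror tile. In all cases, the oriented sides of a tile are the terms of $\partial_Y$ applied to its generator.

Write a small 2-cycle $z$ as a sum of signed generators. Since $\partial_Yz=0$, the sides of the tiles can be arranged in pairs with equal data and opposite orientations. Gluing the pairs gives a closed oriented surface with a configuration $\varphi_z$.

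We claim that

$$z(\varphi_z)-z=\partial_Yc,\qquad \int_cF_{\mathcal E}=0, \tag{B.2}$$

for a small chain $c$, which lies over $U$ if all the tiles do.

Indeed, replacing a generator by the chain of its triangulated side or tile is a chain map in degrees $\le2$, equal to the identity in degree 0. Each generator is the image of a generator in a model triple. The models are $(\Delta^j,\emptyset,\emptyset)$ with $j\le2$, $(\Delta^j\sqcup\Delta^j,\Delta^j,\emptyset)$ with $j\le1$, and ($n$ points, $n$ points, one point). They all have the homology of a point. The method of acyclic models gives a chain homotopy to the identity, made of chains pushed forward from the models. The form $F_{\mathcal E}$ pulls back to zero on each model for dimensional reasons. This proves Eq. (B.2).

**Step 2. The number $Z(\varphi_z)$ depends only on $z$.** Any two pairings are related by a sequence of switches. A switch exchanges partners among four sides that carry the same generator, which lies over some $U$.

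Consider the corners of tiles that are identified with an endpoint of one of these four sides. This set is the same before and after the switch, since it is generated from those endpoints by the unchanged pairs. Remove small sectors at these corners, and thin collars along the four sides.

What remains is glued by unchanged pairs only, so it gives the same surface $R$ in both cases. The removed pieces assemble into surfaces $S_1$ and $S_2$ over $U$. They consist of the same pieces, so $z(S_1)=z(S_2)$. By Eq. (B.1), the switch does not change $Z$.

Two expressions of $z$ as a signed sum differ by cancelling pairs of generators. For such a pair, we may glue the tile to its own mirror image. This adds a sphere lying over some $U$ with zero chain, whose amplitude is 1.

**Step 3. The character.** Put $h'(z)=Z(\varphi_z)$. This is a homomorphism, because $Z$ is multiplicative under disjoint union.

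If $z$ lies over $U$, then $h'(z)=h_U(z(\varphi_z))=h_U(z)$ by Eq. (B.2). In particular, for every small generator $c$ of degree 3,

$$h'(\partial_Yc)=h_U(\partial_Yc)=e^{i\int_cF_{\mathcal E}} .$$

So $h'$ is a character of the complex of small chains. By Lemma 2.1(i), it extends uniquely to an element of $\mathrm{Char}(Y_E,F_{\mathcal E})$. It restricts to $h_U$ over each $U$.

By Eq. (B.2), any character that reproduces $Z$ takes the value $Z(\varphi_z)$ on $z$. This proves uniqueness.

**Step 4. All configurations.** Put $u(\varphi)=Z(\varphi)/h'(z(\varphi))$. Equation (B.2) gives $u(\varphi_z)=1$. By Eq. (B.1), $u$ is unchanged when a subsurface over $U$ is replaced by another one over $U$ with the same boundary data.

Given $\varphi$, triangulate so finely that the closed star of each vertex lies over some $U$. We thicken the defect quiver in two stages.

First, open each defect edge, with parameter $s\in[0,1]$ and field $q(s)$, and insert the diamond $|t|\le2\min(s,1-s)$. Give it the field of the corresponding rectangular tile.

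Second, at each vertex of the triangulation that lies on $\Gamma$, widen the adjacent half-diamonds to half-rectangles. At an ordinary point of a line, glue the two new short sides together. At a junction, insert its polygonal tile.

Each operation is a replacement over a single $U$. The final configuration is a tiling $\varphi_{z(\varphi)}$. Hence $u(\varphi)=1$. ∎
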